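# Hitting forbidden subgraphs on bounded treewidth graphs: near-tight bounds for all connected patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal F$ of graphs, $\mathcal F$-IS-Deletion asks for a smallest vertex set meeting all induced copies of members of $\mathcal F$ in an $n$-vertex graph of treewidth $t$. This includes hitting a fixed graph $H$ as an induced subgraph or as a subgraph. The optimal dependence on $t$ was known only for special patterns.

We determine it, up to a factor $\log^2 t$ in the exponent, for every finite family of connected graphs, apart from the already single-exponential case of one forbidden clique. We define a computable extremal function $d_{\mathcal F}(t)$, which is a VC dimension. The problem can be solved in time $2^{O(d_{\mathcal F}(t)\log^2 t)}n^{O(1)}$, and not in time $2^{o(d_{\mathcal F}(t))}n^{O(1)}$ unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$.

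We then evaluate this function, obtaining lower bounds that need only $\mathsf{FPT}\ne\mathsf{W[1]}$. Hitting a connected non-complete graph $H$ as a subgraph takes time $2^{O(t^{\mu(H)}\log^2t)}n^{O(1)}$, where $\mu(H)$ is the largest size of a minimal separator, and the power $\mu(H)$ is optimal for almost all $H$. For the induced claw and the induced $P_4$ the optimal dependence is $2^{\Theta(t\log t)}$. The optimal power of $t$ need not be an integer: for the induced star $K_{1,6}$ it is $7/3$.

## 1 Introduction

Deleting the fewest vertices to reach a hereditary graph class is NP-hard for every nontrivial class [17]. If the class has finitely many forbidden induced subgraphs, Courcelle's theorem [8] gives an algorithm in time $f(t)\cdot n$ on graphs of treewidth $t$. The question is how slowly $f$ can grow when a polynomial factor in $n$ is allowed. For hitting a connected minor, Baste, Sau, and Thilikos [3] gave a complete answer under the Exponential Time Hypothesis (ETH). Much less is known for subgraphs and induced subgraphs.

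Cygan, Marx, Pilipczuk, and Pilipczuk [10] studied subgraphs. For the variant in which vertices are precolored by $V(H)$, they obtained the ETH-tight bound $2^{\Theta(t^{\mu(H)})}$ for connected $H$ other than paths and cliques. Without colors their algorithm takes time $2^{O(t^{\mu^\star(H)}\log t)}n$, for a parameter $\mu^\star(H)\ge\mu(H)$ that is unbounded even on trees. Their uncolored lower bounds concern special graphs.

Sau and Souza [21] studied induced subgraphs. They gave an algorithm in time $2^{O(t^{h-2})}n$ for every $H$ on $h\ge3$ vertices, and proved it ETH-tight for a clique minus an edge and for $C_4$. They left the general case open, including $P_4$ and the claw $K_{1,3}$. The bound $2^{O(t^2)}$ for the claw is due to Bonomo-Braberman et al. [5].

Recent manuscripts report that the ETH is false; see [16] for an account. We do not use it. Our lower bounds rest on the parameterized hardness of Clique, through the known technique of encoding each clique vertex in logarithmically many bits (see Molter [18]).

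**Our results and techniques.** A forbidden graph that crosses a separator has a left half and a right half. A graph avoiding $\mathcal F$ may contain either half at a given position of the separator, but not both. The *boundary dimension* $d_{\mathcal F}(t)$ is the largest number of positions at which this choice can be made independently (Definition 2). Our main result (Theorems 5 and 8) places the optimal running time between
$$2^{\Omega(d_{\mathcal F}(t))}n^{O(1)}\qquad\text{and}\qquad 2^{O(d_{\mathcal F}(t)\log^2t)}n^{O(1)}$$
for every finite family of connected graphs that is not equivalent to a single clique. The lower bound assumes $\mathsf{W[1]}\not\subseteq\mathsf{FPT/poly}$. The algorithm is deterministic, unconditional, and does not need to know $d_{\mathcal F}$. The degree of its polynomial factor depends on $\mathcal F$.

A lemma of Alon, Hanneke, Holzman, and Moran [1] from learning theory shows that few dynamic programming states suffice. Finding these states, however, requires solving instances of the very problem we want to solve. We break this circle by a recursion in the spirit of iterative compression [20]. For the lower bound we construct, for every family, a Boolean switch that can be attached to an arbitrary graph without creating unwanted forbidden subgraphs.

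The main result turns the algorithmic question into a combinatorial one. We apply it, and the tools behind it, as follows.

- For subgraphs we replace $\mu^\star(H)$ by $\mu(H)$, at the cost of one logarithm. The power $\mu(H)$ is optimal for every connected non-complete core, hence for almost all graphs (Theorem 10). Every tree can be hit in time $2^{O(t\log^2t)}n^{O(1)}$.
- For the claw and $P_4$ the optimal dependence is $2^{\Theta(t\log t)}$ (Theorem 11).
- For the induced stars with $4,5,6,7$ leaves, the optimal powers of $t$ are $2,\,2,\,7/3,\,5/2$ (Theorem 12).
- Turán numbers occur as boundary dimensions, up to a linear term and a logarithmic factor (Theorem 13). So a closed formula for all families would also determine the Turán exponent of every connected bipartite graph.

**Organization.** Section 2 contains preliminaries and defines $d_{\mathcal F}$. Section 3 gives the algorithm, Section 4 the lower bound, and Section 5 the explicit bounds. Section 6 lists open questions.

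## 2 Preliminaries

**Graphs and families.** An *embedding* is an isomorphism onto an induced subgraph, and $+$ denotes disjoint union. Throughout, $\mathcal F$ is a fixed finite nonempty family of nonempty graphs with at most $h$ vertices, where $h\geq 3$. Hidden constants depend on $\mathcal F$. We may assume that no member is a proper induced subgraph of another.

A graph, or a vertex set, is *free* if it contains no induced copy of a member of $\mathcal F$. We call $\mathcal F$ *proper* if its members are connected and not all complete. In that case disjoint unions of free graphs are free.

Logarithms are binary, and $\binom m{\le a}=\sum_{i\le a}\binom mi$. The entropy bound gives
$$\tbinom m{\le m/100}\le2^{0.09m},\qquad \tbinom m{\le m/10}\le2^{0.47m},\qquad \tbinom m{\le m/5}\le2^{0.73m}.\tag{1}$$

**Definition of the problems.** $\mathcal F$-IS-Deletion asks for a smallest vertex set of $G$ whose complement is free. For $\mathcal F=\{H\}$ we write $H$-IS-Deletion and $d_H$. The subgraph version, $H$-S-Deletion, corresponds to the family $\mathcal F_H$ of all graphs obtained from $H$ by adding zero or more edges.

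**Tree decompositions.** We use nice tree decompositions, with leaf, introduce, forget, and join nodes, and with empty leaf bags [9]. The bag of a node $w$ is $X_w$, and $V_w$ is the union of the bags in its subtree. Such a decomposition of width $O(\mathrm{tw}(G))$ can be found in time $2^{O(\mathrm{tw}(G))}n$ [4].

**Complexity assumptions.** By $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$ we mean that $k$-Clique has circuits of size $f(k)n^{O(1)}$ for some function $f$. In statements under $\mathsf{FPT}\ne\mathsf{W[1]}$, the notation $o(\cdot)$ is effective, as usual. We reduce from the W[1]-complete problem Multicolored Clique [9].

**Partial functions.** Let $\mathcal C\subseteq\{0,1,\star\}^\Omega$ with $\Omega$ finite. For a $0/1$ assignment $\alpha$ to some points of $\Omega$, let $\mathcal C_\alpha$ consist of the members that take exactly these values on these points. A set is *shattered* by $\mathcal C$ if $\mathcal C_\alpha\neq\emptyset$ for every assignment $\alpha$ to it. The *VC dimension* is the largest size of a shattered set.

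A function $g\in\{0,1\}^\Omega$ *completes* $c$ if $g(u)=c(u)$ whenever $c(u)\ne\star$. A *disambiguation* of $\mathcal C$ is a set of functions containing a completion of every member. The next bound and its proof are from [1]. We repeat the argument because we need its algorithmic form.

**Lemma 1.** *Let $\mathcal C\ne\emptyset$ have VC dimension $d$, let $m=|\Omega|$, and let $b=\lfloor\log\binom m{\le d}\rfloor$. Then $\mathcal C$ has a disambiguation of size at most $\binom m{\le b}$. It can be computed in time $(m+2)^{O(b+d+1)}$ with an oracle deciding whether $\mathcal C_\alpha\ne\emptyset$ for assignments $\alpha$ to at most $b+d+1$ points.*

*Proof.* Let $s(\alpha)$ be the number of sets shattered by $\mathcal C_\alpha$. Let $\alpha_0,\alpha_1$ be the two extensions of $\alpha$ to a new point $u$. A set shattered by $\mathcal C_{\alpha_0}$ or $\mathcal C_{\alpha_1}$ avoids $u$ and is shattered by $\mathcal C_\alpha$. If it is shattered by both, then $\mathcal C_\alpha$ also shatters its union with $\{u\}$. Hence $s(\alpha_0)+s(\alpha_1)\le s(\alpha)$.

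For $M\subseteq\Omega$ with $|M|\le b$, define $g_M$ as follows. Start with the empty assignment $\alpha$ and scan $\Omega$ in a fixed order. At $u$, let $y\in\{0,1\}$ maximize $s(\alpha_y)$, breaking ties by $y=0$. If $u\notin M$, put $g_M(u)=y$. Otherwise put $g_M(u)=1-y$ and replace $\alpha$ by $\alpha_{1-y}$.

Given $c\in\mathcal C$, run this scan and put $u$ into $M$ exactly when $c(u)=1-y$. Then $c\in\mathcal C_\alpha$ throughout, so $s(\alpha)\ge1$. Each insertion at least halves $s(\alpha)$. Thus $|M|\le b$, and $g_M$ completes $c$.

The algorithm finds $d$ by testing sets of increasing size. It then computes all the $g_M$, evaluating $s$ by testing all sets of size at most $d$. ∎

**The boundary dimension.** A *two-sided graph* is a graph $W$ with a partition $(L,X,R)$ of its vertices such that no edge joins $L$ to $R$. Its *left* and *right sides* are $L$ and $R$, and its *boundary* is the labeled graph $W[X]$. It has *width at most $t$* if $|X|\le t$ and $\mathrm{tw}(W\setminus X)<t$. If $W$ and $W'$ have the same boundary, $W\oplus W'$ consists of this boundary with the left side of $W$ and the right side of $W'$ attached.

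A *split* is a graph $H\in\mathcal F$ with a partition $(P,S,Q)$ of $V(H)$ such that $P,Q\ne\emptyset$ and no edge joins $P$ to $Q$. A *test* on a graph $B$ is a split together with an embedding $\varphi$ of $H[S]$ into $B$. There are $O(t^h)$ tests if $B$ has at most $t$ vertices.

Let $W$ have boundary $B$. A *left witness* of the test is an embedding of $H[P\cup S]$ into $W$ that extends $\varphi$ and maps $P$ into $L$. A *right witness* is defined with $Q$ and $R$. A left witness in $W$ and a right witness in $W'$ form an induced $H$ in $W\oplus W'$. In particular, if $W$ is free, no test has both witnesses in $W$. The *pattern* of a free $W$ assigns to each test the value $1$ if it has a left witness, $0$ if it has a right witness, and $\star$ otherwise.

**Definition 2.** A set $J$ of tests on $B$ is *$t$-shattered* if for every $I\subseteq J$ there is a free two-sided graph $W_I$, with boundary $B$ and width at most $t$, whose pattern is $1$ on $I$ and $0$ on $J\setminus I$. We call the $W_I$ *realizers*. The *boundary dimension* $d_{\mathcal F}(t)$ is the largest size of a $t$-shattered set, over all $B$.

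We write $d(t)$ when $\mathcal F$ is clear. This function is nondecreasing. Keeping only the boundary and one witness per test shrinks a realizer to at most $t+h|J|$ vertices, so $d$ is computable.

**Lemma 3.** *We have $d(2t)=O(d(t))$ for $t\ge20h$. If $\mathcal F$ is proper, then $d(t)\ge\lfloor t/h\rfloor$.*

*Proof.* For the second claim, take $H\in\mathcal F$ with non-adjacent vertices $a,b$. Let the boundary consist of $\lfloor t/h\rfloor$ disjoint copies of $H\setminus\{a,b\}$. To each copy we can independently attach $a$ on the left or $b$ on the right, and the result is free.

For the first claim, let $t\geq 20h$ and $e=\lceil t/(20h)\rceil\le t/(10h)$. We show that $d(t-e)\ge d(t)/200$. The claim follows from at most $20h$ applications of this inequality, starting at $2t$.

Let $J$ be $t$-shattered on $B$, with $|J|=d(t)>0$. Shrink $B$ to at most $t-e$ vertices by deleting those used by the fewest tests of $J$. This deletes at most an $e/t$ fraction of the vertices, so it destroys at most $h|J|e/t\le|J|/10$ tests. The set $J'$ of the remaining tests is still $t$-shattered. Let $m=|J'|$.

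For each $I\subseteq J'$, fix a realizer $W_I$, one witness for each test of $J'$, and a tree decomposition of $W_I\setminus X$ with bags of size at most $t$. Color $W_I\setminus X$ with $t$ colors so that no bag repeats a color. Delete the $e$ color classes that meet the fewest witnesses. The resulting graph has width at most $t-e$, and at most $m/10$ witnesses are lost. Let $c_I$ be its pattern restricted to $J'$.

A completion of $c_I$ differs from the indicator of $I$ in at most $m/10$ places. By (1), every disambiguation of $\{c_I: I\subseteq J'\}$ therefore has at least $2^{0.53m}$ members. If this class had VC dimension at most $m/100$, Lemma 1 and (1) would give $b\le m/10$ and a disambiguation of size at most $2^{0.47m}$. Hence $d(t-e)>m/100\ge d(t)/200$. ∎

The last step, which deduces a linear shattered set from an exponential covering number, is a version of a lemma of Kerr and Li [15].

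## 3 The algorithm

Fix $G$ and a nice tree decomposition whose bags have at most $t$ vertices, where $t\ge2$. At a node $w$, we regard any $W\subseteq V(G)$ as a two-sided graph with left side $W\cap(V_w\setminus X_w)$, boundary $G[W\cap X_w]$, and right side $W\setminus V_w$. Its width is at most $t$.

For $U\subseteq V(G)$ and $Z\subseteq X_w\cap U$, let $\mathcal C(U,w,Z)$ be the set of patterns at $w$ of the free sets $W\subseteq U$ with $W\cap X_w=Z$. Its VC dimension is at most $d(t)$. A *guide for $U$* consists of a disambiguation of $\mathcal C(U,w,Z)$ for every $w$ and $Z$. Its *size* is the largest size of these disambiguations.

### 3.1 Dynamic programming with guides

A *demand* is a graph $D$ on at most $h$ vertices, with a list of allowed vertices of $G$ for each of its vertices. A set $W$ *satisfies* it if some embedding of $D$ into $G[W]$ respects the lists.

**Lemma 4.** *Let $U,U_1,\dots,U_p\subseteq V(G)$, with $p\le h+1$, be such that every set of at most $h$ vertices of $U$ lies in some $U_j$. Suppose we are given guides of size at most $\kappa$ for $U_1,\dots,U_p$, and $q$ demands. In time $\kappa^{O(1)}2^{O(t+q\log t)}n^{O(1)}$ we can find a largest free subset of $U$ satisfying all demands, or report that there is none.*

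*Proof.* Call a free subset of $U$ *feasible* if it satisfies all demands. A *state* at $w$ consists of:

- a set $Z\subseteq X_w\cap U$;
- for each $j$, a function $g_j$ from the given disambiguation of $\mathcal C(U_j,w,Z\cap U_j)$;
- for each demand $D$, a map $\psi_D:V(D)\to Z\cup\{\mathsf{left},\mathsf{right}\}$.

There are at most $2^t\kappa^{p}(t+2)^{hq}$ states. A free set $A\subseteq V_w\cap U$ *fits* the state if the following hold:

1. $A\cap X_w=Z$.
2. For each $j$, the function $g_j$ equals $1$ on every test with a left witness in $A\cap U_j$.
3. For each demand $D$, the graph $D\setminus\psi_D^{-1}(\mathsf{right})$ has a list-respecting embedding into $G[A]$ that maps $\psi_D^{-1}(\mathsf{left})$ outside $X_w$ and agrees with $\psi_D$ elsewhere.

These conditions can be checked in polynomial time.

*Exchange property.* Let $W$ be feasible. Form a state by taking $Z=W\cap X_w$, choosing $g_j$ to complete the pattern of $W\cap U_j$, and reading each $\psi_D$ from an embedding that satisfies $D$. Then $W\cap V_w$ fits this state. We claim that $W'=(W\setminus V_w)\cup A$ is feasible for every $A$ that fits it.

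For each demand, the embedding from condition 3 combines with the old images of the vertices marked $\mathsf{right}$. Indeed, there are no edges between left and right, either in $D$ or in $G$.

Suppose that $W'$ contains an induced copy of some $H\in\mathcal F$. The sets $A$ and $(W\setminus V_w)\cup Z$ are free, so the copy meets both sides. It lies in some $U_j$. It thus defines a test with a left witness in $A\cap U_j$ and a right witness in $W\cap U_j$. Then $g_j$ is both $1$ and $0$ on this test, a contradiction.

*The algorithm.* We compute a list of sets for each node, bottom-up. The *candidates* are:

- at a leaf, the empty set;
- at a node introducing $v$, the sets $A$ and $A\cup\{v\}$ for $A$ in the list of the child;
- at a forget node, the sets in the list of the child;
- at a join node, the unions of one set from the list of each child.

For each state we keep one largest candidate that fits it, if there is one.

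If a feasible set exists, the following invariant holds. There is a largest feasible set $W$ such that $W\cap V_w$ is in the list of $w$ for every processed node $w$ without a processed parent. Indeed, when $w$ is processed, $W\cap V_w$ is a candidate. By the exchange property we can replace it by the set kept for its state, which is at least as large. This changes $W$ only inside $V_w\setminus X_w$, and this set is disjoint from $V_{w'}$ for every node $w'$ incomparable with $w$.

We return a largest feasible member of the list of the root, if there is one. ∎

### 3.2 Computing the guides

Guides for $h+1$ smaller sets let us answer oracle queries about $U$. Lemma 1 then produces a guide for $U$ whose size does not depend on the sizes of those guides.

**Theorem 5.** *For every finite family $\mathcal F$, the problem $\mathcal F$-IS-Deletion can be solved in time $2^{O((t+d_{\mathcal F}(t))\log^2t)}n^{O(1)}$ on graphs of treewidth $t$. For proper $\mathcal F$ this is $2^{O(d_{\mathcal F}(t)\log^2t)}n^{O(1)}$.*

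*Proof.* By Lemma 3, we may let $t$ denote the bag size of a decomposition of approximately optimal width. Put $\Delta=t+d(t)$. Each class $\mathcal C(U,w,Z)$ is defined on $O(t^h)$ tests. So in Lemma 1 we have $b=O(\Delta\log t)$, and the disambiguation has size at most some $\kappa=2^{O(\Delta\log^2t)}$ that is independent of $U,w,Z$. We may assume $\kappa\geq 2^h$.

We compute a guide of size at most $\kappa$ for a set $U$ recursively. If $|U|\le h$, we enumerate the free subsets of $U$ and complete their patterns arbitrarily. Otherwise, we partition $U$ into $h+1$ nonempty parts whose sizes differ by at most one, and let $U_j$ be $U$ without the $j$-th part. Every set of at most $h$ vertices of $U$ lies in some $U_j$. We compute guides for the sets $U_j$.

For every $w$ and $Z$, we now run the algorithm of Lemma 1 on $\mathcal C(U,w,Z)$, after first testing whether this class is empty. An oracle query asks for a free subset of $U\setminus(X_w\setminus Z)$ that contains $Z$ and has $O(\Delta\log t)$ prescribed witnesses.

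Containing a given vertex is a demand. Having a left witness is the demand $H[P\cup S]$ with list $\{\varphi(x)\}$ for $x\in S$ and list $V_w\setminus X_w$ for the vertices of $P$. Right witnesses are analogous. Lemma 4, applied with the guides for the $U_j$, therefore answers each query in time $2^{O(\Delta\log^2t)}n^{O(1)}$. Within a bound of the same form we obtain a guide for $U$ of size at most $\kappa$.

We have $|U_j|\le(1-\frac1{2h+2})|U|$. The recursion started at $V(G)$ thus has depth $O(h\log n)$ and makes $n^{O(h\log h)}$ calls. Finally, we apply Lemma 4 with $p=1$, $U=U_1=V(G)$, and no demands. The statement for proper families follows from Lemma 3. ∎

## 4 Lower bounds

In this section $\mathcal F$ is proper. A *switch* is a graph whose vertices are partitioned into two *halves* $F_0,F_1$ of equal size such that:

- $F_0$ and $F_1$ are free, and no other set of at least $|F_0|$ vertices is free;
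- each half induces a graph with at least three isolated vertices, called *ports*.

**Lemma 6.** *A switch exists.*

*Proof.* Choose $H\in\mathcal F$ whose largest block has as few vertices as possible, say $\beta\ge2$. Order the blocks of $H$ so that each block after the first meets the union of the earlier ones in one vertex. Going through this order, select a new vertex in each block that has no selected vertex yet. The selected set $Y$ has exactly one vertex in every block. So $Y$ is independent, and all blocks of the nonempty graph $H'=H\setminus Y$ have fewer than $\beta$ vertices.

We first find a free graph $\Gamma$ with $\gamma\ge3h$ vertices in which every set of at least $\gamma/8$ vertices contains an induced $H'$. If $H'$ is a single vertex, an edgeless graph works. Otherwise we use a standard construction from Ramsey theory [19]. By Erdős and Hajnal [11], there are arbitrarily large $|V(H')|$-uniform hypergraphs with no Berge cycle of length $2,\dots,h$ in which every set of at least an eighth of the vertices contains a hyperedge. Place a copy of $H'$ on each hyperedge to obtain $\Gamma$.

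Two hyperedges share at most one vertex, so these copies are induced. Every cycle of $\Gamma$ of length at most $h$ lies in one copy, and hence so does every 2-connected subgraph on at most $h$ vertices. Thus no subgraph on at most $h$ vertices has a block with $\beta$ or more vertices. By the choice of $\beta$, the graph $\Gamma$ is free.

Fix $z\in V(H)$ and let $\Gamma^+=\Gamma+(H\setminus\{z\})+K_1$. This graph is free and has at most $4\gamma/3$ vertices. Let each of $F_0,F_1$ induce $M$ disjoint copies of $\Gamma^+$. Add each edge between $F_0$ and $F_1$ independently with probability $1/2$, and put $\varepsilon=2^{-h^2}$. We claim that, with probability tending to one as $M\to\infty$, the following hold for $i=0,1$.

(a) Every vertex of $F_{1-i}$ forms an induced $H$ with more than $\varepsilon M/2$ of the $M$ designated copies of $H\setminus\{z\}$ in $F_i$.

(b) Every set $W$ with $|W\cap F_i|\ge|F_i|/2$ and $|W\cap F_{1-i}|\ge\varepsilon M/2$ contains an induced $H$.

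Property (a) follows from the Chernoff bound and a union bound over $O(M)$ vertices.

For (b), fix $W$. It misses at most $2M\gamma/3$ vertices of $F_i$, so it contains at least $M\gamma/3$ vertices from the copies of $\Gamma$ in $F_i$. Hence at least $(1/3-1/8)M$ of these copies have at least $\gamma/8$ vertices in $W$. This gives $\Omega(M)$ disjoint induced copies of $H'$ in $W\cap F_i$. The set $W\cap F_{1-i}$ meets $\Omega(M)$ copies of $\Gamma^+$, so it contains $\Omega(M)$ disjoint independent sets of size $|Y|$.

Each of the resulting $\Omega(M^2)$ pairs induces $H$ with probability at least $\varepsilon$, independently of the other pairs. So $W$ violates (b) with probability $2^{-\Omega(M^2)}$. There are only $2^{O(M)}$ choices of $W$, which proves the claim.

Fix an outcome satisfying (a) and (b), with $M\ge3$. Let $W$ be free with $|W|\ge|F_0|$. By symmetry, assume $|W\cap F_0|\ge|F_0|/2$. By (b),
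$$|F_0\setminus W|\le|W\cap F_1|<\varepsilon M/2.$$
If $W$ contained a vertex of $F_1$, one of the copies given by (a) would lie entirely in $W$, and $W$ would not be free. Hence $W=F_0$. ∎

**General frame of the reductions.** A *channel* of length $N$ and width $t$ is a sequence $W_1,\dots,W_N$ of free two-sided graphs of width at most $t$, with a common boundary, such that $W_a\oplus W_b$ is not free whenever $a\ne b$. We assume that it comes with tree decompositions certifying the widths.

**Lemma 7.** *Let $g$ be nondecreasing and unbounded, with $g(2t)=O(g(t))$. Suppose that for every $N\ge2$ there is a channel of length $N$, total size $N^{O(1)}$, and width $t_N$, where $g(t_N)=O(\log N)$. Then $\mathcal F$-IS-Deletion cannot be solved in time $2^{o(g(t))}n^{O(1)}$ unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$. If the channels can be constructed in time $N^{O(1)}$, the assumption $\mathsf{FPT}\ne\mathsf{W[1]}$ suffices.*

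*Proof.* Consider an instance of Multicolored Clique with $k\ge2$ classes, each identified with $[N]=\{1,\dots,N\}$. We may assume that there is an edge between any two classes.

*The graph $G_0$.* For each ordered pair $(i,j)$ of distinct classes, take a copy $X_{ij}$ of the boundary of the channel. We add vertex sets called *options*, grouped into *selectors*.

- Selector $i$ has one option for each $a\in[N]$. For every $j\ne i$, this option contains a new copy of the left side of $W_a$, attached to $X_{ij}$.
- Selector $\{i,j\}$ has one option for each edge between a vertex $a$ of class $i$ and a vertex $b$ of class $j$. It consists of new copies of the right sides of $W_a$ and $W_b$, attached to $X_{ij}$ and $X_{ji}$ respectively.

Suppose that we choose one option from each selector. Together with the boundaries, these options induce a disjoint union of graphs $W_a\oplus W_{a'}$, one for each $X_{ij}$. This union is free exactly when the chosen edges agree with the chosen vertices, that is, when the choices describe a multicolored clique.

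*A formula.* For each option $O$, take a rooted tree decomposition of $G_0[O]$ with bags of size at most $t_N$. Arrange that each node has at most two children and that each $v\in O$ has its own leaf, with bag $\{v\}$. For each selector, connect the roots of its options by a binary tree of *new* nodes with empty bags. Introduce a variable $y_x$ for each node $x$, and the following clauses:

- $(y_x)$, for the root $x$ of each selector;
- $(\neg y_x\vee y_{x'}\vee y_{x''})$, for each new node $x$ with children $x',x''$;
- $(\neg y_x\vee y_{x'})$, for each other node $x$ and each child $x'$ of $x$.

Each variable occurs at most three times, and the variable of a leaf occurs once. Every satisfying assignment makes all variables of at least one option in each selector true. Conversely, given one option per selector, we satisfy the formula by making exactly the nodes of these options and their ancestors true.

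*The graph $G$.* For each variable take a copy of the switch, where $F_1$ stands for true and $F_0$ for false. Identify each vertex $v$ of an option with a port in the half $F_1$ of the switch of its leaf.

Fix $H\in\mathcal F$ with at least three vertices, and take a new copy of $H$ for each clause. For each literal of the clause, identify a different vertex of this copy with a port in the half that falsifies the literal. No port is used twice.

The graph $G_0$, the switches, and the clause copies are all induced subgraphs of $G$. The budget is half the total number of vertices in the switches.

*Correctness.* The switches are disjoint, and a solution must delete at least half of each. So a solution within the budget keeps exactly $F_0$ or exactly $F_1$ in each switch, and deletes nothing outside the switches. The kept halves define an assignment. Each clause copy loses a vertex, so this assignment satisfies the formula. Thus all boundaries and at least one whole option per selector are kept, and there is a multicolored clique.

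Conversely, take the options describing a clique and the corresponding satisfying assignment. In each switch, delete the half that disagrees with the assignment. Ports are isolated in their halves, so the remaining graph is a disjoint union of:

- the boundaries together with the chosen options;
- proper induced subgraphs of $H$;
- induced subgraphs of halves.

All of these are free.

*Treewidth and running time.* To the bag of each node $x$, add the switches of $x$ and of its children, and the clause copies created for $x$. Add all boundaries to all bags, and join the trees of the selectors arbitrarily. This is a tree decomposition of $G$ of width $k^2t_N+O(1)$. Hence $g(\mathrm{tw}(G))\le k^c\log N$ for a constant $c$. Also, $G$ has $(kN)^{O(1)}$ vertices.

An algorithm as in the statement runs, for every $\eta>0$, in time $C_\eta2^{\eta g(t)}n^{O(1)}$, where the degree of the polynomial does not depend on $\eta$. Taking $\eta=k^{-c}$ shows that it decides our instance in time $f(k)N^{O(1)}$. The only non-uniform ingredient is the channel, which depends only on $N$. ∎

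**Theorem 8.** *For every proper family $\mathcal F$, the problem $\mathcal F$-IS-Deletion cannot be solved in time $2^{o(d_{\mathcal F}(t))}n^{O(1)}$ unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$.*

*Proof.* Given $N$, let $m=2\lceil\log N\rceil$, and let $t_N$ be the least $t$ with $d(t)\ge m$. By Lemma 3, $t_N\le hm$ and $d(t_N)=O(m)$. Take a $t_N$-shattered set of $m$ tests and divide it into pairs. For $a\in[N]$, let $I_a$ contain one test from each pair, according to the binary digits of $a-1$.

For $a\ne b$, some test lies in $I_a\setminus I_b$, so $W_{I_a}\oplus W_{I_b}$ is not free. The realizers therefore form a channel, and each can be taken to have $O(m)$ vertices. Apply Lemma 7 with $g=d$. ∎

**Remark 9.** Suppose that $t$-shattered sets of size $\Omega(t^c)$, where $c\geq1$, are given explicitly. By this we mean that each realizer and its tree decomposition can be built in polynomial time from $I$. The same proof, with $g(t)=t^c$, then excludes time $2^{o(t^c)}n^{O(1)}$ under $\mathsf{FPT}\ne\mathsf{W[1]}$.

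## 5 Explicit bounds

### 5.1 Hitting subgraphs

A set $S$ is a *minimal separator* of $H$ if at least two components of $H\setminus S$ have neighborhood exactly $S$. Let $\mu(H)$ be the largest size of such a set. A graph is a *core* if each of its endomorphisms is an automorphism. Almost all graphs are connected non-complete cores [14].

**Theorem 10.** *Let $H$ be connected and not complete, and let $\mu=\mu(H)$. Then $H$-S-Deletion can be solved in time $2^{O(t^{\mu}\log^2t)}n^{O(1)}$. If $H$ is a core, it cannot be solved in time $2^{o(t^{\mu})}n^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$.*

*Proof.* For the algorithm, it suffices by Theorem 5 to show that $d_{\mathcal F_H}(t)=O(t^\mu)$. We combine color coding [2] with records similar to those used for the colorful problem in [10].

*A decomposition of $H$.* For each split $(P,S,Q)$, the graph $H$ has a tree decomposition with two properties. Each bag lies in $P\cup S$ or in $S\cup Q$, and adjacent bags intersect in a subset of $S$ of size at most $\mu$.

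To see this, turn $P\cup S$ and $S\cup Q$ into cliques. The result is chordal, so it contains a minimal triangulation of $H$. In a clique tree of a minimal triangulation of $H$, the intersections of adjacent bags are minimal separators of $H$ (see [13]). No bag meets both $P$ and $Q$. Contracting every tree edge whose bags share a vertex of $P\cup Q$ gives the required decomposition.

*Records.* Let the vertices of a two-sided graph $W$ be colored by $V(H)$. A map from a subset of $V(H)$ to $W$ is *colorful* if it sends each vertex $x$ to a vertex of color $x$. Such a map is injective. The *record* of $W$ is the set of pairs $(Y,\psi)$ such that $Y\subseteq V(H)$, the map $\psi$ sends at most $\mu$ vertices of $Y$ to the boundary, and $\psi$ extends to a colorful homomorphism $H[Y]\to W$. For a fixed boundary with at most $t$ vertices there are $2^{O(t^\mu)}$ records. We claim:

(∗) If $W$ and $W'$ have the same boundary and record, and some test has a colorful left witness in $W$ and a colorful right witness in $W'$, then $W$ contains $H$ as a subgraph.

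Root the decomposition of $H$ for the split of this test. For a node $x$, let $Y_x$ be the union of the bags in its subtree. Let $S_x$ be the intersection of its bag with the bag of its parent, with $S_x=\emptyset$ at the root. We show, from the leaves upward, that $(Y_x,\varphi|_{S_x})$ is in the common record.

One of the two witnesses maps the bag of $x$ colorfully into $W$ or $W'$, in agreement with $\varphi$. By induction and the equality of the records, each child $x'$ has a colorful homomorphism from $H[Y_{x'}]$ into that same graph, extending $\varphi|_{S_{x'}}$. These maps agree on their overlaps, and every edge of $H[Y_x]$ lies in the domain of one of them. Their union is the required homomorphism. At the root this proves (∗).

*Counting.* Take a $t$-shattered set. Some coloring of the boundary makes $\varphi$ colorful for at least an $h^{-h}$ fraction of its tests. Fix this coloring, let $J$ be the set of those tests, and let $m=|J|$.

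For each $I\subseteq J$, fix a realizer $W_I$ and one witness per test of $J$. A random coloring of the non-boundary vertices makes a given witness colorful with probability at least $h^{-h}$. So there are $\ell=3h^h$ colorings of $W_I$ such that all but at most $m/10$ witnesses are colorful under at least one of them. Call the tests of the remaining witnesses *exceptional* for $I$. The *signature* of $I$ lists, for all $i,j\le\ell$, the record of $W_I$ with the $i$-th coloring on the left and the $j$-th coloring on the right.

Suppose that $I$ and $I'$ have the same signature, and that a test in $I\setminus I'$ is exceptional for neither. Choose $i$ making its left witness in $W_I$ colorful, and $j$ making its right witness in $W_{I'}$ colorful. Then (∗), applied to the records with index $(i,j)$, contradicts the freeness of $W_I$. The same holds for $I'\setminus I$. Hence $|I\triangle I'|\le m/5$. By (1), $2^m\le2^{O(t^\mu)}2^{0.73m}$, so $m=O(t^\mu)$.

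*Cores.* We use the blow-up of a separator, as in [10]. Let $S$ be a minimal separator of size $\mu$, and let $P,Q$ be two components of $H\setminus S$ with neighborhood $S$. Obtain the boundary from $H\setminus(P\cup Q)$ by replacing each vertex of $S$ with $s$ pairwise non-adjacent twins. Each of the $s^\mu$ choices $f$ of one twin per vertex defines a test, for the split of $H$ with sides $P$ and $Q$.

Given a set $I$ of choices, attach a private copy of $P$ to $f$ on the left for each $f\in I$. Attach a private copy of $Q$ to $f$ on the right for each $f\notin I$. The resulting graph $W_I$ has width $O(s)$ and a natural homomorphism $\pi$ to $H$.

Suppose that $\iota:H\to W_I$ is a homomorphism. Then $\pi\circ\iota$ is an automorphism, and we may assume that it is the identity. As $P$ is connected and $N(P)=S$, the set $\iota(P)$ is a single private copy and $\iota|_S\in I$. The same argument for $Q$ gives $\iota|_S\notin I$, a contradiction. So $W_I$ is free, and Remark 9 applies. ∎

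### 5.2 Hitting induced stars and $P_4$

For the claw and $P_4$ we write down a guide directly, which avoids the logarithmic loss. The lower bound encodes permutations by nested neighborhoods, an idea also used for interval deletion [22].

**Theorem 11.** *For $H\in\{K_{1,3},P_4\}$, the problem $H$-IS-Deletion can be solved in time $2^{O(t\log t)}n^{O(1)}$, and not in time $2^{o(t\log t)}n^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$.*

*Proof.* By Lemma 4, it suffices to enumerate, for a given boundary, $2^{O(t\log t)}$ functions that include a completion of the pattern of every free two-sided graph $W$. On the $O(t)$ tests with $|S|=1$ we try all values. The other tests have $|S|=2$ and $|P|=|Q|=1$.

*The claw.* Write $N_L(u)=N(u)\cap L$ and $N_R(u)=N(u)\cap R$. A test is given by an ordered edge $(u,v)$ of the boundary, where $u$ is the center. It has a left witness exactly when $N_L(u)\not\subseteq N_L(v)$, and similarly on the right.

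Number the distinct sets $N_L(u)$ along a linear extension of inclusion, and let $\lambda(u)\in[t]$ be the number of $N_L(u)$. Define $\rho$ likewise from $N_R$. Put
$$g(u,v)=1\iff\lambda(u)>\lambda(v)\ \text{ or }\ \rho(u)=\rho(v).$$
If $(u,v)$ has a right witness, it has no left one. Then $\lambda(u)\le\lambda(v)$ and $\rho(u)\ne\rho(v)$, so $g(u,v)=0$.

If it has a left witness, then $\lambda(u)\ne\lambda(v)$ and $\rho(u)\le\rho(v)$. The value $g(u,v)=0$ would force $\lambda(u)<\lambda(v)$ and $\rho(u)<\rho(v)$. Then $(v,u)$ would have both witnesses, which is impossible. So $g$ completes the pattern, and we enumerate all pairs $(\lambda,\rho)$.

*The path.* The tests with a left witness are determined by the family $\{N(a)\cap X:a\in L\}$. A $P_4$-free graph has a binary cotree [7]: its vertices are the leaves of a rooted binary tree, and the adjacency of two vertices is determined by their lowest common ancestor. Restrict a cotree of $W$ to the leaves in $X$ and suppress nodes with one child. This gives a tree $T$ with fewer than $2t$ nodes.

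For $a\in L$, consider its lowest ancestor that has descendants in $X$. These descendants form the leaf set $C$ of a node of $T$. The vertex $a$ is adjacent to all or none of $C$, and it has the same neighbors in $X\setminus C$ as the vertices of $C$. So, given $T$, there are at most $4t$ possibilities for $N(a)\cap X$. We enumerate $T$ and a subset of these possibilities, and assign $1$ exactly to the tests that then have a left witness.

*Lower bounds.* Let the boundary be a clique $X$ on $t$ vertices. For a bijection $\pi:X\to[t]$, let $W_\pi$ have left side $a_1,\dots,a_t$ and right side $b_1,\dots,b_t$, with $N(a_i)\cap X=\{u:\pi(u)\le i\}$. For $\pi\ne\sigma$, choose $u,v$ with $\pi(u)<\pi(v)$ and $\sigma(u)>\sigma(v)$.

For the claw, let both sides be cliques and let $N(b_i)\cap X=\{u:\pi(u)\ge i\}$. Then $W_\pi$ is the $t$-th power of a path. Each neighborhood is a union of two cliques, so $W_\pi$ is claw-free. In $W_\pi\oplus W_\sigma$, the vertex $u$ is the center of a claw with leaves $v,a_{\pi(u)},b_{\sigma(u)}$.

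For $P_4$, let both sides be independent and let $N(b_i)=N(a_i)$. Then $W_\pi$ is a split graph with nested neighborhoods, so it is $P_4$-free. In $W_\pi\oplus W_\sigma$, the path $a_{\pi(u)},u,v,b_{\sigma(v)}$ is induced.

In both cases we have explicit channels of width $t$ and length $t!$. Apply Lemma 7 with $g(t)=t\log t$. ∎

**Theorem 12.** *Let $c_4=c_5=2$, $c_6=7/3$, and $c_7=5/2$. For $4\le r\le7$, the problem $K_{1,r}$-IS-Deletion can be solved in time $2^{O(t^{c_r}\log^3t)}n^{O(1)}$, and not in time $2^{o(t^{c_r})}n^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$.*

*Proof.* Note that $c_r=3-2/(r-3)$ for $r\in\{6,7\}$.

*Upper bound.* By Theorem 5, it suffices to show that $d(t)=O(t^{c_r}\log t)$. There are constantly many splits, so consider a $t$-shattered set $J$ of tests with the same split. The center lies in $S$. Let $P,S,Q$ contain $p,k,q$ leaves, where $p\le q$ by symmetry. A test is a tuple $(u;v_1,\dots,v_k)$ of boundary vertices. A left witness is an independent set of $p$ vertices in $N(u)\cap L$ with no neighbor among the $v_i$.

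If $k\le1$, then $|J|\le t^2$. Otherwise $p+q\le5$, so $p\le2$. The set of tests of $J$ with a left witness takes $2^{|J|}$ values over the realizers $W$. It therefore suffices to describe this set with $O(t^{c_r}\log t)$ bits.

A realizer has treewidth less than $2t$, so it is $2t$-colorable. Each vertex has fewer than $r$ neighbors of each color, so all degrees are $O(t)$. Hence $L_0=N(X)\cap L$ has $O(t^2)$ vertices, and there are $O(t^2)$ edges between $X$ and $L_0$. Number $L_0$ arbitrarily and list these edges, using $O(t^2\log t)$ bits. This is enough when $p=1$.

Let $p=2$. Then $2\le k\le r-4$, so $r\geq 6$. Put $\delta=t^{2/(r-3)}$. Call a vertex of $L_0$ *heavy* if it has more than $\delta$ neighbors in $X$, and *light* otherwise. There are $O(t^2/\delta)$ heavy vertices. List all edges within $L_0$ incident with them, using $O((t^3/\delta)\log t)$ bits. This determines all witnesses that contain a heavy vertex.

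For $u\in X$, let $\mathcal Z_u$ consist of the sets $(N(a)\cup N(a'))\cap X$, where $a,a'$ are distinct non-adjacent light neighbors of $u$. A test centered at $u$ has a witness consisting of two light vertices exactly when $\{v_1,\dots,v_k\}$ is not a hitting set of $\mathcal Z_u$.

The members of $\mathcal Z_u$ have size at most $2\delta$. Branching on a member that is not yet hit shows that $\mathcal Z_u$ has at most $(2\delta)^k$ inclusion-minimal hitting sets of size at most $k$. List them for every $u$, using $O(t\delta^k\log t)$ bits. This completes the description. Since $t^3/\delta=t\delta^{r-4}=t^{c_r}$, it has the required length.

*Lower bound for $r\in\{4,5\}$.* The boundary consists of a vertex $u$, two cliques $V_1,V_2$ indexed by $[s]$, and $r-4$ further vertices. The sides $L$ and $R$ are cliques indexed by $[s]$. The vertex $u$ is adjacent to all other vertices.

Fix $I\subseteq[s]^2$. Vertex $i$ of either side is adjacent to all of $V_1$ except its vertex $i$. Vertex $i$ of $L$ is adjacent to $j\in V_2$ exactly when $(i,j)\notin I$. Vertex $i$ of $R$ is adjacent to $j\in V_2$ exactly when $(i,j)\in I$. There are no other edges.

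An independent set of size $r$ would meet each of $V_1,V_2,L,R$. Its vertices $i\in V_1$ and $j\in V_2$ would satisfy both $(i,j)\in I$ and $(i,j)\notin I$. So the graph is free. The $s^2$ tests with center $u$, whose boundary leaves are $i\in V_1$, $j\in V_2$, and the $r-4$ further vertices, are thus $O(s)$-shattered.

*Lower bound for $r\in\{6,7\}$.* Put $k=r-4\ge2$. We first build one piece. Its boundary consists of cliques $V_0,\dots,V_k$, each indexed by $[s]^2$. The clique $V_0$ is complete to the others, and there are no further edges between these cliques.

For $e\in V_0\times\dots\times V_k$, let $e^1,e^2\in[s]^{k+1}$ list the first and the second coordinates of its entries. The map $e\mapsto(e^1,e^2)$ is a bijection. Each $e$ defines a test with center in $V_0$ and two leaves on each side.

The left side consists of cliques $L^1,L^2$ and the right side of cliques $R^1,R^2$, all indexed by $[s]^{k+1}$. Given a set $I$ of tuples, we add the following edges.

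- Vertex $(y_0,\dots,y_k)$ of $L^\ell$ or $R^\ell$ is adjacent to $v\in V_0$ exactly when the $\ell$-th coordinate of $v$ equals $y_0$.
- For $i\ge1$, it is adjacent to $v\in V_i$ exactly when the $\ell$-th coordinate of $v$ differs from $y_i$.
- The vertices $e^1\in L^1$ and $e^2\in L^2$ are adjacent exactly when $e\notin I$.
- The vertices $e^1\in R^1$ and $e^2\in R^2$ are adjacent exactly when $e\in I$.

Then $e$ has a left witness if $e\in I$, and a right witness otherwise.

Suppose that the piece contains an induced $K_{1,r}$. An independent set meeting $V_0$ has at most five vertices. So the $r=k+4$ leaves consist of one vertex from each of $V_1,\dots,V_k,L^1,L^2,R^1,R^2$. The center has neighbors on both sides and in both $V_1$ and $V_2$, so it lies in $V_0$. Let $e$ be the tuple formed by the center and the boundary leaves. The leaves in $L^\ell$ and $R^\ell$ must have index $e^\ell$. Their independence gives both $e\in I$ and $e\notin I$, a contradiction. So the piece is free.

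Take $s^{k-1}$ disjoint pieces, choosing $I$ separately in each. The boundary has $t=(k+1)s^{k+1}$ vertices, and each component outside it has at most $2s^{k+1}\le t$ vertices. We obtain a $t$-shattered set of size
$$s^{k-1}\cdot s^{2k+2}=\Omega\big(t^{3-2/(k+1)}\big)=\Omega(t^{c_r}).$$
Remark 9 applies to both constructions. ∎

### 5.3 Turán numbers as boundary dimensions

Let $\mathrm{ex}(t,\mathcal B)$ be the largest number of edges in a $t$-vertex graph with no subgraph in $\mathcal B$.

**Theorem 13.** *For every finite family $\mathcal B$ of connected graphs with at least two edges each, there is a proper finite family $\mathcal F$ such that, for $t\ge3$,*
$$\mathrm{ex}(t,\mathcal B)\le d_{\mathcal F}(t)=O\big((t+\mathrm{ex}(t,\mathcal B))\log t\big).$$

*Proof.* A *model* of a graph is a partition of its vertices into a clique $K$ and an independent set $Y$ such that:

- all vertices of $Y$ have degree at most two;
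- the neighborhoods of the degree-two vertices of $Y$ are distinct, and form the edges of a graph with no subgraph in $\mathcal B$.

The graphs in which every component has a model form a hereditary class. Let $\mathcal F$ be the set of its minimal forbidden induced subgraphs. They are connected.

*The family is finite.* Let $F\in\mathcal F$. If $F$ is not a split graph, it contains an induced $C_4$, $C_5$, or $2K_2$ [12]. Either $F=P_5$ or $F$ has diameter at most three. In the latter case, adding at most two vertices makes the obstruction connected. So $F$ has at most six vertices.

Otherwise, partition $F$ into a maximal clique $K$ and an independent set $Y$. If $|K|\le3$, then $F$ is determined by $|K|$ and the sizes of at most eight twin classes. By Dickson's lemma, only finitely many such graphs are minimal.

If $|K|\ge4$, choose a bounded set of vertices showing that $(K,Y)$ is not a model. Add four vertices of $K$ and, for each chosen vertex of $Y$, a neighbor and a non-neighbor in $K$. The chosen vertices induce a connected graph. In any model of it, the vertices from $K$ lie in the clique, as their degree is at least three. The vertices from $Y$ then lie in the independent set, so the violation persists. By minimality, $F$ has bounded size.

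*Lower bound.* The graph $K_{1,1,3}$ has no model, while its proper induced subgraphs do. So it belongs to $\mathcal F$, and $\mathcal F$ is proper. Let the boundary be $K_t$, and fix an extremal graph for $\mathcal B$ on its vertices. Each edge $uv$ of this graph, together with any third boundary vertex, defines a test for $K_{1,1,3}$ with one vertex on each side. For each such edge, add a vertex with neighborhood $\{u,v\}$ on the desired side. The result has a model, so these tests are $t$-shattered.

*Upper bound.* Given a free two-sided graph $W$, fix a model of each component. The clique of a component avoids at least one side. Choose such a side and call it *thin* for that component. Record:

- the partition of $X$ by the components of $W$, and the thin side of each class;
- which vertices of $X$ belong to the cliques;
- for the components meeting $X$, the neighborhoods of the degree-two vertices on their thin sides.

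These neighborhoods form a graph on $X$ with no subgraph in $\mathcal B$. So the record has $O((t+\mathrm{ex}(t,\mathcal B))\log t)$ bits.

Suppose that $W$ and $W'$ have the same boundary and record. Then corresponding thin sides differ only in pendant vertices attached to the cliques. Exchanging thin sides thus preserves the models, and $W\oplus W'$ and $W'\oplus W$ are free. Consequently, the $2^{|J|}$ realizers of a shattered set $J$ have distinct records. ∎

Bukh and Conlon [6] constructed, for each rational $c\in(1,2)$, a finite family of connected graphs with Turán number $\Theta(t^c)$. By Theorems 5, 8, and 13, every such $c$ is the optimal power of $t$ for some finite family, unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$.

## 6 Further research

Theorems 5 and 8 leave a factor $\log^2t$ in the exponent, and we do not know a general characterization without this gap. We also do not know whether Theorem 8 holds under $\mathsf{FPT}\ne\mathsf{W[1]}$ for every proper family. The obstacle is that large shattered sets might be hard to construct.

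Connectivity cannot be dropped from Theorem 8. Removing $u$ from the construction for $K_{1,4}$ shows that the edgeless graph on four vertices has boundary dimension $\Omega(t^2)$. Yet it can be hit in time $2^{O(t)}n^{O(1)}$ [21]. Disconnected patterns therefore need a different invariant.

Finally, listing all edges within $L_0$ in the proof of Theorem 12 gives $d_{K_{1,r}}(t)=O(t^3\log t)$ for every fixed $r$. We have not determined the optimal powers for $r\ge8$. More generally, does $\log d_H(t)/\log t$ converge for every connected non-complete graph $H$, and is the limit always rational?

## References

1. N. Alon, S. Hanneke, R. Holzman, S. Moran. A theory of PAC learnability of partial concept classes. FOCS 2021. arXiv:2107.08444.
2. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.
3. J. Baste, I. Sau, D. M. Thilikos. A complexity dichotomy for hitting connected minors on bounded treewidth graphs: the chair and the banner draw the boundary. SODA 2020.
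4. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, Mi. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45, 2016.
5. F. Bonomo-Braberman, J. R. Nascimento, F. S. Oliveira, U. S. Souza, J. L. Szwarcfiter. Linear-time algorithms for eliminating claws in graphs. COCOON 2020.
6. B. Bukh, D. Conlon. Rational exponents in extremal graph theory. *J. Eur. Math. Soc.* 20, 2018.
7. D. G. Corneil, H. Lerchs, L. Stewart Burlingham. Complement reducible graphs. *Discrete Appl. Math.* 3, 1981.
8. B. Courcelle. The monadic second-order logic of graphs. I. *Inf. Comput.* 85, 1990.
9. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
10. M. Cygan, D. Marx, Ma. Pilipczuk, Mi. Pilipczuk. Hitting forbidden subgraphs in graphs of bounded treewidth. *Inf. Comput.* 256, 2017.
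11. P. Erdős, A. Hajnal. On chromatic number of graphs and set-systems. *Acta Math. Acad. Sci. Hungar.* 17, 1966.
12. S. Földes, P. L. Hammer. Split graphs. *Congr. Numer.* 19, 1977.
13. P. Heggernes. Minimal triangulations of graphs: a survey. *Discrete Math.* 306, 2006.
14. P. Hell, J. Nešetřil. *Graphs and Homomorphisms*. Oxford University Press, 2004.
15. D. Kerr, H. Li. Independence in topological and C\*-dynamics. *Math. Ann.* 338, 2007.
16. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
17. J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.* 20, 1980.
18. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.
19. J. Nešetřil, V. Rödl. Partitions of vertices. *Comment. Math. Univ. Carolin.* 17, 1976.
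20. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32, 2004.
21. I. Sau, U. S. Souza. Hitting forbidden induced subgraphs on bounded treewidth graphs. *Inf. Comput.* 281, 104812, 2021. arXiv:2004.08324.
22. M. Włodarczyk. Tight bounds for chordal/interval vertex deletion parameterized by treewidth. arXiv:2305.03440, 2023.
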